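# A short proof of the non-singular ergodic theorem for the Heisenberg groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jarrett proved that the pointwise ergodic theorem holds for every ergodic non-singular action of a discrete Heisenberg group, along the balls of a certain homogeneous metric. We give a short, self-contained proof for the same balls. One quadratic estimate divides the group into finitely many cones. A greedy transport of mass along these cones then gives both the maximal inequality and the negligibility of boundaries. No covering theorem, doubling property or transference argument is used. The proof also applies to all finitely generated nilpotent groups of class two.

## 1. Introduction

Let $\mathbb H^n=\mathbb C^n\times\mathbb R$, with product
$$(z,\tau)(w,\sigma)=\bigl(z+w,\ \tau+\sigma+\tfrac12\operatorname{Im}\langle z,w\rangle\bigr).$$
The discrete Heisenberg group $\mathrm H^n$ is generated by the elements $(e_j,0)$ and $(ie_j,0)$. It is contained in $(\mathbb Z+i\mathbb Z)^n\times\frac12\mathbb Z$. Put
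$$|(z,\tau)|=\inf\Bigl\{r>0:\ \frac{\|z\|^2}{r^2}+\frac{\|\tau\|^2}{r^4}\le1\Bigr\},\qquad d(p,q)=|pq^{-1}|, \tag{1}$$
where $\|\cdot\|$ always denotes a Euclidean norm. This right-invariant metric is of the type introduced by Hebisch and Sikora [HS]. Let $B_r=\{g\in\mathrm H^n:|g|\le r\}$.

For a non-singular action of a countable group on a probability space $(X,\mu)$, write
$$\hat gf(x)=f(gx)\,\frac{d\mu\circ g}{d\mu}(x).$$

**Theorem 1** (Jarrett [J]). *For every ergodic non-singular action of $\mathrm H^n$ on a probability space $(X,\mu)$ and every $f\in L^1(\mu)$,*
$$\lim_{k\to\infty}\frac{\sum_{g\in B_k}\hat gf}{\sum_{g\in B_k}\hat g1}=\int f\,d\mu\qquad\text{almost everywhere.}$$

### Previous work

The non-singular ergodic theorem for $\mathbb Z$ is due to Hurewicz [Hu]. Feldman [Fe] proved it for symmetric cubes in $\mathbb Z^d$, assuming that the generators act conservatively. Hochman [H1] proved it for free actions of $\mathbb Z^d$ along the balls of any norm, and Dooley and Jarrett [DJ] treated rectangles. Hochman [H2] also showed that it fails along the standard word-metric balls of the Heisenberg group, so the choice of metric matters.

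The simplest previous proof of Theorem 1 that I know is Jarrett's, which adapts [H1]. It uses:

1. the theorem of Le Donne and Rigot [LR1] that $d$ has the Besicovitch covering property;
2. a refinement of that theorem which produces well-separated subcovers;
3. a multi-scale induction over stacks of covers, bounding the mass of points at which many balls have heavy boundaries;
4. finiteness of an "intersection dimension" for thickened spheres, obtained from three separation lemmas and several passages to subsequences;
5. volume doubling and transference.

### What is new

We give a proof that needs none of these five ingredients. It rests on the following property.

A *length* on a group $G$ is a function $|\cdot|:G\to[0,\infty)$ such that $|e|=0$, $|g^{-1}|=|g|$, $|gh|\le|g|+|h|$, and all balls $B_r=\{g:|g|\le r\}$ are finite.

**Definition.** A length has the *cone property* if there is an integer $M$ for which the following holds. For every $t\ge0$ there are disjoint sets $C_1,\dots,C_M\subset G$, covering all but finitely many elements of $G$, such that
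$$p,q\in C_i,\quad |q|\le|p|\qquad\Longrightarrow\qquad pq^{-1}B_t\subset B_{|p|}. \tag{2}$$
We call these sets *$t$-cones*. They may depend on $t$, but $M$ may not.

**Theorem 2.** *Let $G$ have a length with the cone property. For every non-singular action of $G$ on a probability space $(X,\mu)$ and every $f\in L^1(\mu)$,*
$$\lim_{r\to\infty}\frac{\sum_{g\in B_r}\hat gf}{\sum_{g\in B_r}\hat g1}=\mathbb E(f\mid\mathcal I)\qquad\text{almost everywhere,}$$
*where $\mathcal I$ is the $\sigma$-algebra of invariant sets.*

Section 2 shows that (1) is a length with the cone property, and Section 3 proves Theorem 2. Together they prove Theorem 1, with no assumption of freeness or conservativity. They use only basic measure theory and the Hahn–Banach theorem. Section 4 recovers Hochman's theorem for $\mathbb Z^d$ and extends the result to nilpotent groups of class two. To my knowledge, Theorem 2 and this extension are also new.

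Several ideas are borrowed. The reduction to a maximal inequality and a boundary estimate is standard [Fe, H1, J]. Maximal inequalities for balls with the Besicovitch property go back to Becker [B]. Sorting points by direction is classical in proofs of Besicovitch's theorem [F, §2.8], and the quadratic expression expanded in Section 2 also appears in [LR1]. The transport in Lemma 4 is a version of the Chacon–Ornstein filling scheme [CO], run greedily as in the invariant allocations of Holroyd and Peres [HP].

The new steps are the cone estimate (Proposition 3) and the use of filling to move the boundary of a ball into many disjoint interior layers (Lemma 6).

## 2. The cone property

It costs nothing to work a little more generally. Let $V\ne0$ and $W$ be finite-dimensional real inner product spaces, with inner products written as dots. Let $[\cdot,\cdot]:V\times V\to W$ be an alternating bilinear map with $\|[z,w]\|\le\|z\|\|w\|$. Give $V\times W$ the product
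$$(z,\tau)(w,\sigma)=\bigl(z+w,\ \tau+\sigma+\tfrac12[z,w]\bigr),$$
so that $(z,\tau)^{-1}=(-z,-\tau)$. Define $|\cdot|$ by (1). The Heisenberg case is $V=\mathbb C^n=\mathbb R^{2n}$, $W=\mathbb R$ and $[z,w]=\operatorname{Im}\langle z,w\rangle$.

**Proposition 3.** *On every discrete subgroup $G$ of $V\times W$, the function $|\cdot|$ is a length with the cone property.*

*Proof.* For $r>0$ and $g=(z,\tau)$ put
$$\Phi_r(g)=\|z\|^2+\|\tau\|^2/r^2.$$
Then $|g|\le r$ if and only if $\Phi_r(g)\le r^2$, and $|g|=r$ if and only if $\Phi_r(g)=r^2$. In particular, $\|z\|\le|g|$ and $\|\tau\|\le|g|^2$. So balls are bounded, and hence finite in $G$. Clearly $|g^{-1}|=|g|$, and $|g|=0$ exactly when $g=e$.

**The triangle inequality.** This is known in the Heisenberg case [LR1], but we include a proof. The dilations $(z,\tau)\mapsto(\lambda z,\lambda^2\tau)$ are automorphisms that multiply $|\cdot|$ by $\lambda$. It therefore suffices to show that $|pq|\le1$ when $|p|=r$, $|q|=s$ and $r+s=1$.

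Write $p=(rz,r^2\tau)$ and $q=(sw,s^2\sigma)$, where $(z,\tau)$ and $(w,\sigma)$ are Euclidean unit vectors. As a vector, $pq$ is the convex combination
$$pq=r^2(z,\tau)+s^2(w,\sigma)+2rs\bigl(\tfrac12(z+w),\ \tfrac14[z,w]\bigr).$$
Since $\|[z,w]\|=\|[z,w-z]\|\le\|w-z\|$, the third vector has Euclidean norm at most $1$ by the parallelogram law. Hence so does $pq$, which means $|pq|\le1$.

**The cones.** To each $p=(z,\tau)\ne e$ attach the unit vectors
$$u(p)=\frac z{\|z\|}\in V,\qquad v(p)=\Bigl(\frac{\|z\|}{|p|},\frac{\tau}{|p|^2}\Bigr)\in\mathbb R\times W,$$
where $u(p)$ is an arbitrary unit vector if $z=0$. Partition the unit spheres of $V$ and $\mathbb R\times W$ into finitely many cells of diameter at most $1/10$, and fix an orthonormal basis of $W$.

Given $t\ge0$, sort the elements $p\in G$ with $|p|>30t$ into classes according to:

- the cells containing $u(p)$ and $v(p)$;
- the signs of the coordinates of $\tau$;
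- whether or not $\|z\|\le16t$.

The number of classes is bounded independently of $t$. We verify (2) for these classes.

Let $p=(z,\tau)$ and $q=(w,\sigma)$ lie in one class, with $s=|q|\le r=|p|$. Put
$$P=\|z\|\|w\|,\qquad Q=\tau\cdot\sigma/r^2\ge0,\qquad c=\tfrac12[z,w].$$
Unit vectors in the same cell have inner product at least $0.99$, and $[z,w]=P\,[u(p),u(q)-u(p)]$. Therefore
$$z\cdot w\ge0.99P,\qquad \|c\|\le\frac P{20},\qquad P+Q\ge\frac srP+Q=s^2\,v(p)\cdot v(q)\ge0.99s^2. \tag{3}$$

**The point $pq^{-1}$ lies well inside $B_r$.** Let $g=pq^{-1}=(z-w,\ \tau-\sigma-c)$. Expanding the squares gives
$$\Phi_r(g)=\Phi_r(p)+\Phi_r(q)-2z\cdot w-2Q+\frac{c\cdot(c-2\tau+2\sigma)}{r^2}.$$
Here $\Phi_r(p)=r^2$ and $\Phi_r(q)\le\Phi_s(q)=s^2$. Each of $c,\tau,\sigma$ has norm at most $r^2$, so the last term is at most $5\|c\|\le P/4$. By (3),
$$\begin{aligned}\Phi_r(g)&\le r^2+s^2-1.73P-2Q\\&\le r^2+s^2-\tfrac14P-1.48(P+Q)\ \le\ r^2-\tfrac14s^2-\tfrac14P.\end{aligned} \tag{4}$$

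**There is room for $B_t$.** Write $g=(\zeta,\theta)$. By (4), $\|\zeta\|\le r$ and $\|\theta\|\le r^2$. Let $a=(\alpha,\beta)$ satisfy $|a|\le t$. Then $ga=(\zeta+\alpha,\theta+\eta)$, where
$$\eta=\beta+\tfrac12[\zeta,\alpha],\qquad\|\eta\|\le t^2+\tfrac12t\|\zeta\|\le2r^2.$$
Using $\|\zeta\|\le\|z\|+s$, we obtain
$$\begin{aligned}\Phi_r(ga)-\Phi_r(g)&=2\zeta\cdot\alpha+\|\alpha\|^2+\eta\cdot(2\theta+\eta)/r^2\\&\le2t\|\zeta\|+t^2+4\|\eta\|\ \le\ 4t\|z\|+4ts+5t^2.\end{aligned} \tag{5}$$
Since $p$ and $q$ are in the same class, either $\|z\|\le16t$ or $\|w\|>16t$. In both cases $4t\|z\|\le64t^2+P/4$. Adding (4) and (5), and using $t<s/30$, gives
$$\Phi_r(ga)\le r^2-\tfrac14s^2+4ts+69t^2\le r^2.$$
Thus $|pq^{-1}a|\le|p|$, which is (2). ∎

## 3. Proof of Theorem 2

We may take all functions to be real-valued. Put $T_g=\widehat{g^{-1}}$. Thus $T_gf$ is the density of the image of the measure $f\mu$ under $g$:
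$$\int\phi\,T_gf\,d\mu=\int(\phi\circ g)f\,d\mu\qquad(\phi\in L^\infty). \tag{6}$$
The operators $T_g$ are linear and positive, preserve integrals, and satisfy $T_gT_h=T_{gh}$. For finite $F\subset G$ write
$$S_Ff=\sum_{g\in F}T_gf,\qquad A_rf=\frac{S_{B_r}f}{S_{B_r}1}.$$
Balls are symmetric, so $A_rf$ is the ratio in Theorem 2.

Relations between functions are meant almost everywhere. There are only countably many distinct balls, so exceptional null sets can be chosen independently of $r$.

### Filling

Given disjoint sets $C_1,\dots,C_M\subset G$, write $q\preceq p$ if $p$ and $q$ lie in the same set and $|q|\le|p|$.

**Lemma 4.** *Let $C_1,\dots,C_M\subset G$ be disjoint, with union $C$. Let $0\le f\in L^1$ and $\lambda>0$. There are measurable functions $m_q\ge0$, $q\in C$, with $\sum_qm_q\le\lambda$, and a set $E$ with $\mu(X\setminus E)\le M^2\|f\|_1/\lambda$, such that*
$$T_pf\le\sum_{q\preceq p}T_{pq^{-1}}m_q\quad\text{on }E,\qquad\text{for every }p\in C. \tag{7}$$

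*Proof.* Treat each of the $M$ sets separately. List its elements as $q_1,q_2,\dots$ in order of non-decreasing length. Start with the supply $f_0=f$ and the capacity $b_0=\lambda/M$. At step $i$, move by $q_i$ as much of the remaining supply as the remaining capacity allows:
$$m_{q_i}=\min(T_{q_i}f_{i-1},\,b_{i-1}),\qquad f_i=f_{i-1}-T_{q_i^{-1}}m_{q_i},\qquad b_i=b_{i-1}-m_{q_i}.$$
Then $\min(T_{q_i}f_i,b_i)=0$. In particular, all the functions $f_i$, $b_i$ and $m_{q_i}$ are non-negative. Hence $m=\sum_im_{q_i}$ satisfies $m\le\lambda/M$ and $\int m\le\int f$.

By Markov's inequality, the set $\{m=\lambda/M\}$ has measure at most $M\|f\|_1/\lambda$. Outside this set every $b_i$ is positive, so there
$$0=T_{q_i}f_i=T_{q_i}f-\sum_{j\le i}T_{q_iq_j^{-1}}m_{q_j}.$$
This gives (7) for $p=q_i$. Let $E$ be the complement of the union of the $M$ exceptional sets. ∎

### The maximal inequality

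**Lemma 5.** *There is a constant $K$ such that, for all $0\le f\in L^1$ and $\lambda>0$,*
$$\mu\bigl\{\sup_rA_rf>\lambda\bigr\}\le K\|f\|_1/\lambda.$$

*Proof.* Take the $0$-cones, and add the finitely many remaining elements of $G$ as singletons. This is a finite partition of $G$ for which $q\preceq p$ implies $|pq^{-1}|\le|p|$. Let $K$ be the square of the number of parts, and apply Lemma 4.

Sum (7) over $p\in B_r$. For fixed $q$, the elements $pq^{-1}$ that occur are distinct and lie in $B_r$. Hence on $E$, for every $r$,
$$S_{B_r}f\le\sum_qS_{B_r}m_q\le\lambda S_{B_r}1.\qquad ∎$$

### Boundaries are negligible

For $\gamma\in G$ let $D_r(\gamma)=\{p\in B_r:p\gamma\notin B_r\}$.

**Lemma 6.** *For every $\gamma\in G$ and $0\le f\in L^1$,*
$$\lim_{r\to\infty}\frac{S_{D_r(\gamma)}f}{S_{B_r}1}=0\qquad\text{almost everywhere.}$$

*Proof.* We repeat the preceding argument, now recording how deep in the ball the points $pq^{-1}$ lie. Write $D_r=D_r(\gamma)$ and
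$$I_r(t)=\{g\in G:gB_t\subset B_r\}.$$
The sets $I_r(t)$ are contained in $B_r$ and decrease as $t$ increases.

Fix $\varepsilon>0$, and choose $\lambda>0$ with $M^2\|f\|_1/\lambda\le\varepsilon$, where $M$ is the constant in the cone property. We will construct numbers $0=t_1\le t_2\le\cdots$ and sets $E_j$ with $\mu(E_j)\ge1-2\varepsilon$ such that, for each $j$ and all $r$ beyond a threshold depending on $j$,
$$S_{D_r}f\le\lambda\,S_{I_r(t_j)\setminus I_r(t_{j+1})}1+2^{-j}S_{B_r}1\qquad\text{on }E_j. \tag{8}$$

Given $t_j$, apply Lemma 4 to the $t_j$-cones. This gives functions $m_q$ and a set $E$ with $\mu(E)\ge1-\varepsilon$. Since $\sum_q\|m_q\|_1\le\lambda$, we can choose $L\ge t_j$ so large that the tail $\rho=\sum_{|q|>L}m_q$ satisfies $2^jK\|\rho\|_1\le\varepsilon$. Put
$$t_{j+1}=L+|\gamma|,\qquad E_j=E\cap\bigl\{\sup_rA_r\rho\le2^{-j}\bigr\}.$$
By Lemma 5, $\mu(E_j)\ge1-2\varepsilon$.

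Every $p\in D_r$ satisfies $|p|>r-|\gamma|$. So for large $r$ the $t_j$-cones cover $D_r$, and we may sum (7) over $p\in D_r$. Suppose that $p\in D_r$ and $q\preceq p$. Then:

- $pq^{-1}\in I_r(t_j)\subset B_r$, by (2);
- if $|q|\le L$, then $pq^{-1}\notin I_r(t_{j+1})$, because $q\gamma\in B_{t_{j+1}}$ and $(pq^{-1})(q\gamma)=p\gamma\notin B_r$.

Again the elements $pq^{-1}$ are distinct for fixed $q$. Hence on $E$,
$$S_{D_r}f\le\sum_{|q|\le L}S_{I_r(t_j)\setminus I_r(t_{j+1})}m_q+\sum_{|q|>L}S_{B_r}m_q\le\lambda\,S_{I_r(t_j)\setminus I_r(t_{j+1})}1+S_{B_r}\rho.$$
This proves (8).

The set of points lying in infinitely many $E_j$ has measure at least $1-2\varepsilon$. Let $x$ be such a point and let $N\ge1$. Add the inequalities (8) for $N$ different indices $j$ with $x\in E_j$. For each $r$ the layers $I_r(t_j)\setminus I_r(t_{j+1})$ are disjoint subsets of $B_r$, so
$$N\,S_{D_r}f(x)\le(\lambda+1)\,S_{B_r}1(x)\qquad\text{for all large }r.$$
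Since $N$ is arbitrary, the ratio in the lemma tends to $0$ at $x$. Since $\varepsilon$ is arbitrary, it tends to $0$ almost everywhere. ∎

### Conclusion

The convergence $A_rf\to\mathbb E(f\mid\mathcal I)$ holds for two kinds of functions.

If $f$ is bounded and invariant, then $T_gf=f\,T_g1$. So $A_rf=f=\mathbb E(f\mid\mathcal I)$.

If $f=h-T_\gamma h$ with $h\in L^1$ and $\gamma\in G$, then $\mathbb E(f\mid\mathcal I)=0$ by (6). Cancelling common terms gives
$$S_{B_r}f=\sum_{p\in B_r}T_ph-\sum_{p\in B_r}T_{p\gamma}h=S_{D_r(\gamma^{-1})}h-S_{D_r(\gamma)}T_\gamma h.$$
So $A_rf\to0$ by Lemma 6, applied to $|h|$ and $|T_\gamma h|$.

The linear span of these two kinds of functions is dense in $L^1$. Indeed, if $\phi\in L^\infty$ annihilates every $h-T_\gamma h$, then $\phi$ is invariant by (6). If it also annihilates the bounded invariant functions, then $\int\phi^2\,d\mu=0$. Density follows from the Hahn–Banach theorem.

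Finally, let $f\in L^1$ and let $f'$ lie in this span. Then
$$\limsup_{r\to\infty}\bigl|A_rf-\mathbb E(f\mid\mathcal I)\bigr|\le\sup_rA_r|f-f'|+\mathbb E\bigl(|f-f'|\bigm|\mathcal I\bigr).$$
For any $\delta>0$, Lemma 5 and Markov's inequality show that the left side exceeds $2\delta$ on a set of measure at most $(K+1)\|f-f'\|_1/\delta$. We can make $\|f-f'\|_1$ arbitrarily small, so the left side vanishes almost everywhere. This proves Theorem 2. ∎

**Proof of Theorem 1.** By Proposition 3, Theorem 2 applies to $\mathrm H^n$ with the length (1). For an ergodic action, $\mathbb E(f\mid\mathcal I)=\int f\,d\mu$. ∎

## 4. Other groups

This section is not needed for Theorem 1.

**Corollary 7.** *The conclusion of Theorem 2 holds*

*(a) for $\mathbb Z^d$, along the balls of any norm on $\mathbb R^d$;*

*(b) for every finitely generated nilpotent group of class at most two, along the balls of a suitable length that does not depend on the action.*

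*Proof.* (a) Let $|\cdot|$ be the norm. Partition its unit sphere into finitely many cells of $|\cdot|$-diameter at most $1/2$. Sort the points $p$ with $|p|>2t$ by the cell containing $p/|p|$. If $p$ and $q$ are in one class and $|q|\le|p|$, then
$$|p-q|\le\Bigl|p-\frac{|q|}{|p|}p\Bigr|+|q|\,\Bigl|\frac p{|p|}-\frac q{|q|}\Bigr|\le|p|-\frac{|q|}2\le|p|-t.$$
This gives (2).

(b) A length on a finite group trivially has the cone property, so let $G$ be infinite. We use two standard facts. The torsion elements of a finitely generated nilpotent group form a finite normal subgroup. By Mal'cev's theorem, the torsion-free quotient embeds as a lattice in a simply connected nilpotent Lie group of the same class as that quotient [R, Chapter II].

In exponential coordinates this Lie group has the form $V\times W$ of Section 2, where $W$ is the derived subalgebra and $V$ is a linear complement. After rescaling the inner product on $V$, we have $\|[z,w]\|\le\|z\|\|w\|$. Pull back to $G$ the length and the cones given by Proposition 3. Property (2) is preserved. Since the kernel is finite, the balls remain finite and the cones still cover all but finitely many elements. ∎

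Part (a) recovers Hochman's theorem for $\mathbb Z^d$ [H1]. Part (b) is an ergodic counterpart of the theorem of Le Donne and Rigot [LR2] that stratified groups of step two admit homogeneous distances with the Besicovitch covering property.
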